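\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{A short proof of the sharp stability estimate for the spectral gap of RCD$(N-1,N)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fathi, Gentil and Serres proved that if an RCD$(N-1,N)$ space has spectral gap at most $N+\varepsilon$, then the law of a normalized first eigenfunction is within $C(N)\varepsilon$ of a Beta distribution in $L^1$-Wasserstein distance. We give a short proof, with a constant that does not depend on $N$. One test function in the Bochner inequality gives a pointwise upper bound on the gradient of the eigenfunction, and one integration by parts turns this bound into a comparison of laws. No Stein equation has to be solved, and no $L^1$-functional inequality is needed.
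\end{abstract}

\section{Introduction}

This note is about the stability of the spectral gap bound for a diffusion operator $\cL$, with carr\'e du champ $\Gamma$, under the curvature-dimension condition of Bakry and \'Emery~\cite{BE85},
\begin{equation}\label{cd}
\frac12\cL\Gamma(f)-\Gamma(f,\cL f)\geq (N-1)\Gamma(f)+\frac1N(\cL f)^2 .
\end{equation}
We work on RCD$(N-1,N)$ spaces, where~\eqref{cd} holds in an integrated sense.

On an $N$-dimensional closed manifold with Ricci curvature at least $N-1$, the first positive eigenvalue satisfies the Lichnerowicz bound $\lambda_1\geq N$, and only the unit sphere attains it~\cite{Oba62}. The bound remains true on RCD$(N-1,N)$ spaces~\cite{EKS15}, where equality singles out spherical suspensions~\cite{Ket15}. When $\lambda_1$ is only close to $N$, Cavalletti, Mondino and Semola~\cite{CMS23} showed that a first eigenfunction is close to a multiple of the cosine of a distance function, with a H\"older exponent that depends on $N$.

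Fathi, Gentil and Serres~\cite{FGS} found that the \emph{law} of the eigenfunction is stable at a linear rate. The limit is the probability measure $\beta_N$ with density proportional to $(1-x^2)^{N/2-1}$ on $[-1,1]$. More recently, Fathi and Violo~\cite[Section~5]{FV26} used symmetrization and sharp isoperimetric inequalities to obtain related estimates, which are in $L^2$-Wasserstein distance and of order $\sqrt{\varepsilon}$. We know of no proof of the linear rate other than that of~\cite{FGS}. We shall prove their main result~\cite[Theorem~1.1]{FGS} in the following form.

\begin{thm}\label{main}
Let $N>1$ and $\varepsilon>0$, and let $(M,d,\mu)$ be an RCD$(N-1,N)$ space with $\mu(M)=1$ and $\lambda_1\leq N+\varepsilon$. If $-\cL f=\lambda_1f$ and $\int\Gamma(f)\,d\mu=N/(N+1)$, then
$$
W_1(\mu\circ f^{-1},\beta_N)\leq 32e\pi^2\,\varepsilon .
$$
\end{thm}

Spheres of radius slightly less than $1$ show that the order $\varepsilon$ cannot be improved. The constant obtained in~\cite{FGS} grows like $N^2$ for large $N$ and is unbounded as $N\to1$. Ours is absolute, and we have not tried to optimize it.

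The proof in~\cite{FGS}, which builds on~\cite{BF21,Mec09}, shows that $\Gamma(f)+f^2$ is close to a constant in $L^1$. It does so through a regularized Bochner inequality and an inequality $\|g\|_1\leq C\|\cL g\|_1$ for centered $g$, derived from the Sobolev inequality and ultracontractivity. It then truncates $f$ to $[-1,1]$ and applies bounds on the solutions of the Stein equation for Beta distributions~\cite{Dob15,GR13}.

We keep the starting point, which is to apply~\eqref{cd} to $f$, but we look for a pointwise estimate in one direction only. The supremum of $\Gamma(f)+\frac{\lambda_1}{N}f^2$ exceeds its mean by a relative error $O(\varepsilon)$ (Proposition~\ref{sup}). After rescaling by this supremum, the eigenfunction takes values in $[-1,1]$ and satisfies the gradient identity of the model as an inequality, with no error term. This inequality alone bounds the Wasserstein distance to $\beta_N$ by a difference of variances (Theorem~\ref{beta}). Both steps adapt classical devices, which we credit where they appear.

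Section~\ref{prelim} lists the standard facts that we use, and Section~\ref{proof} contains the whole proof. The results of~\cite{FGS} for infinite and negative $N$ are not considered here.

\section{Preliminaries on the setting}\label{prelim}

\subsection{RCD spaces and their heat flow}

Throughout, $N>1$ and $(M,d,\mu)$ is an RCD$(N-1,N)$ space in the usual sense, with $\mu$ a probability measure, which we may take to have full support. See~\cite{AGS14,EKS15,CM21} for the definitions and their equivalence. We write $\cL$ for the Laplacian and $P_t=e^{t\cL}$ for the heat semigroup. We use freely the identity $\int\Gamma(f,g)\,d\mu=-\int g\,\cL f\,d\mu$, the Leibniz and chain rules, and the fact that $\Gamma(f)$ vanishes almost everywhere on each level set of $f$. Inequalities involving $\Gamma$ are meant $\mu$-almost everywhere.

Three quantitative facts are needed.
\begin{enumerate}
\item[(a)] \emph{Bochner inequality}~\cite{EKS15}. If $f\in D(\cL)$ with $\cL f\in W^{1,2}$, and $0\leq g\in D(\cL)$ with $g,\cL g\in L^\infty$, then
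$$
\frac12\int\Gamma(f)\,\cL g\,d\mu\geq\int g\Big[\Gamma(f,\cL f)+(N-1)\Gamma(f)+\frac1N(\cL f)^2\Big]d\mu .
$$
\item[(b)] \emph{Bonnet--Myers theorem}~\cite[Corollary~2.6]{St06}. $M$ is compact, with diameter at most $\pi$.
\item[(c)] \emph{Smoothing in nonnegative curvature}~\cite[Theorem~6.5]{AGS14}. For $v\in L^\infty$ and $t>0$, the function $P_tv$ is Lipschitz with constant at most $\|v\|_\infty/\sqrt{2t}$.
\end{enumerate}
We also use two qualitative facts, both classical on closed manifolds: $P_t$ has a continuous symmetric kernel $p_t(x,y)$ with respect to $\mu$, and eigenfunctions are Lipschitz~\cite[Section~2.2 and Proposition~7.1]{AHPT21}. In particular, an eigenfunction $f$ has $f,\Gamma(f)\in L^\infty$ and $f^2\in D(\cL)$.

\subsection{The model in dimension 1}

The measure $\beta_N$ is reversible for the Jacobi operator $(1-x^2)\partial_x^2-Nx\partial_x$. The identity function is an eigenfunction of this operator, with eigenvalue $N$ and carr\'e du champ $1-x^2$. Direct integration gives
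\begin{equation}\label{model}
\int x^2\,d\beta_N=\frac1{N+1},\qquad
\int_t^1x\,d\beta_N=(1-t^2)^{N/2}\int_0^1x\,d\beta_N\quad(0\leq t\leq1).
\end{equation}

\subsection{$L^1$-Wasserstein distance}

For probability measures on $\R$ with finite first moments, $W_1(\nu,\nu')$ is the supremum of $\int\psi\,d\nu'-\int\psi\,d\nu$ over $1$-Lipschitz functions $\psi$. Hence $W_1(\mu\circ f^{-1},\mu\circ u^{-1})\leq\|f-u\|_2$ for $f,u\in L^2(\mu)$. If both measures are carried by $[-1,1]$, then by adding a constant we may assume that $1\leq\psi\leq3$ on this interval.

\section{The stability estimate}\label{proof}

We first bound the gradient of the eigenfunction, and then compare its law with $\beta_N$. These two independent steps are combined in Section~\ref{end}.

\subsection{A pointwise estimate on the eigenfunction}

\begin{prop}\label{sup}
Let $-\cL f=\lambda f$ with $0<\lambda\leq N+\varepsilon$ and $\varepsilon>0$, and set $h=\Gamma(f)+\frac{\lambda}{N}f^2$. Then
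$$
\int h\,d\mu\geq(1-8e\pi^2\varepsilon)\,\|h\|_\infty .
$$
\end{prop}

Functions of this type are a standard tool for Obata's theorem and its stability; see~\cite{Aub05,Ket15} and the discussion in~\cite[Section~3.1]{FGS}. We shall test the Bochner inequality against the resolvent
$$
R=(I-\pi^2\cL)^{-1}=\int_0^\infty e^{-s}P_{\pi^2s}\,ds .
$$
This operator is symmetric and positivity preserving, with $R1=1$. It satisfies the following Doeblin condition.

\begin{lem}\label{doeblin}
If $0\leq v\in L^\infty$, then $Rv\geq\frac1{4e}\int v\,d\mu$.
\end{lem}

Sharper lower bounds on the heat kernel are known, as consequences of Wang's Harnack inequalities (see~\cite{AGS15}). An argument of Aldous and Diaconis for reversible Markov chains~\cite{AD87} is enough here.

\begin{proof}
Fix $t\geq\pi^2$ and $x,y\in M$, and set $a=p_{t/2}(x,\cdot)$ and $b=p_{t/2}(y,\cdot)$. Applying (b) and (c) to $w=\operatorname{sign}(a-b)$ gives
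$$
\|a-b\|_1=P_{t/2}w(x)-P_{t/2}w(y)\leq\pi/\sqrt t\leq1 .
$$
Since $a$ and $b$ are probability densities, $\int\min(a,b)\,d\mu=1-\frac12\|a-b\|_1\geq\frac12$. Therefore
$$
p_t(x,y)=\int ab\,d\mu\geq\Big(\int\min(a,b)\,d\mu\Big)^2\geq\frac14 ,
$$
and so $Rv\geq\int_1^\infty e^{-s}ds\cdot\frac14\int v\,d\mu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sup}]
Let $H=\|h\|_\infty$, and let $g$ be a test function as in (a). By (a) and the identity $\frac12\cL(f^2)=\Gamma(f)-\lambda f^2$,
\begin{align*}
\frac12\int h\,\cL g\,d\mu
&\geq\int g\Big[(N-1-\lambda)\Gamma(f)+\frac{\lambda^2}{N}f^2+\frac\lambda N\big(\Gamma(f)-\lambda f^2\big)\Big]d\mu\\
&=-\frac{N-1}{N}(\lambda-N)\int g\,\Gamma(f)\,d\mu\;\geq\;-\varepsilon H\int g\,d\mu .
\end{align*}
For $0\leq v\in L^\infty$ we may take $g=Rv$, since it is nonnegative and bounded, and $\cL g=(Rv-v)/\pi^2$ is bounded. By symmetry of $R$, this gives $\int v\,(Rh-h)\,d\mu\geq-2\pi^2\varepsilon H\int v\,d\mu$. As $v$ is arbitrary, and by Lemma~\ref{doeblin} applied to $H-h$,
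$$
h\leq Rh+2\pi^2\varepsilon H= H-R(H-h)+2\pi^2\varepsilon H\leq H-\frac1{4e}\Big(H-\int h\,d\mu\Big)+2\pi^2\varepsilon H .
$$
Taking the essential supremum of the left-hand side yields $H-\int h\,d\mu\leq8e\pi^2\varepsilon H$.
\end{proof}

\subsection{Comparison with the Beta distribution}

Curvature plays no role in the second step.

\begin{thm}\label{beta}
Let $-\cL u=\lambda u$ with $\lambda>0$, and suppose that
\begin{equation}\label{grad}
\Gamma(u)\leq\frac\lambda N(1-u^2).
\end{equation}
Then $\nu=\mu\circ u^{-1}$ satisfies
$$
W_1(\nu,\beta_N)\leq3\Big(1-(N+1)\int u^2\,d\mu\Big).
$$
\end{thm}

The measure $\nu$ is centered because $\lambda>0$, and it is carried by $[-1,1]$ because of~\eqref{grad}. The theorem follows from a one-sided comparison with $c\beta_N$, where
$$
c=\int|x|\,d\nu\Big/\int|x|\,d\beta_N .
$$

\begin{lem}\label{order}
Let $\psi:[-1,1]\to[0,\infty)$ be continuous, with $\psi(x)/x$ and $\psi(-x)/x$ nonincreasing on $(0,1]$. Then $\int\psi\,d\nu\geq c\int\psi\,d\beta_N$.
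\end{lem}

The tail bound~\eqref{tail} below is of a known kind. It is a version of the comparison of integrals over level sets in the spectral gap estimates of Kr\"oger~\cite{Kro92} and Bakry and Qian~\cite{BQ00} (see~\cite{JZ16} for RCD spaces), and of the tail bounds for laws with a bounded Stein kernel~\cite{NV09,Sau19}. The additional observation is that it controls $W_1$ at a linear rate.

\begin{proof}
Fix $t\in(0,1)$. Let $G(x)=(1-x^2)^{-N/2}$ on $[0,t]$, extended continuously by constants on both sides. On $(0,t)$ we have $G'\geq0$ and $(1-x^2)G'=NxG$. Integrating by parts and using~\eqref{grad},
$$
\lambda\int uG(u)\,d\mu=\int_{\{0<u<t\}}G'(u)\Gamma(u)\,d\mu\leq\lambda\int_{\{0<u<t\}}uG(u)\,d\mu .
$$
Thus $\int_{\{u\leq0\}}u\,d\mu+G(t)\int_{\{u\geq t\}}u\,d\mu\leq0$. Since $\nu$ is centered, this reads
\begin{equation}\label{tail}
\int_{[t,1]}x\,d\nu\leq(1-t^2)^{N/2}\int_{(0,1]}x\,d\nu .
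\end{equation}
By~\eqref{model}, $\beta_N$ satisfies~\eqref{tail} with equality. Also $\int_{(0,1]}x\,d\nu=c\int_{(0,1]}x\,d\beta_N$, as both measures are centered. Subtracting, we get
$$
\int_Jx\,d\nu\geq c\int_Jx\,d\beta_N
$$
for $J=(0,t)$, and hence for every interval $J\subset(0,1]$ with left endpoint $0$. Each set $J_s=\{x\in(0,1]:\psi(x)/x>s\}$ is empty or is such an interval. Integrating over $s>0$ gives $\int_{(0,1]}\psi\,d\nu\geq c\int_{(0,1]}\psi\,d\beta_N$. The same argument for $-u$ covers $[-1,0)$, and an atom of $\nu$ at $0$ can only increase $\int\psi\,d\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{beta}]
Let $q=(N+1)\int x^2\,d\nu$. Lemma~\ref{order} with $\psi=1$ gives $c\leq1$. With $\psi=|x|-x^2$, the terms in $|x|$ cancel by the definition of $c$, and~\eqref{model} leaves $q\leq c$.

Now let $\psi:[-1,1]\to[1,3]$ be $1$-Lipschitz. Then $|x\psi'(x)|\leq1\leq\psi(x)$ almost everywhere, so $\psi(x)/x$ and $\psi(-x)/x$ are nonincreasing on $(0,1]$. By Lemma~\ref{order},
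\[
\int\psi\,d\beta_N-\int\psi\,d\nu\leq(1-c)\int\psi\,d\beta_N\leq3(1-q).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{end}

Write $\lambda=\lambda_1\in[N,N+\varepsilon]$ and $h=\Gamma(f)+\frac\lambda Nf^2$, and set
$$
u=\Big(\frac{\lambda}{N\|h\|_\infty}\Big)^{1/2}f .
$$
Then~\eqref{grad} holds, since it is just the inequality $h\leq\|h\|_\infty$. From $\int\Gamma(f)\,d\mu=\lambda\int f^2\,d\mu$ and the normalization of $f$,
$$
(N+1)\|u\|_2^2=\frac{\int h\,d\mu}{\|h\|_\infty},\qquad (N+1)\|f\|_2^2=\frac N\lambda .
$$
Both numbers lie in $[1-\delta,1]$ with $\delta=8e\pi^2\varepsilon$: the first by Proposition~\ref{sup}, and the second because $0\leq 1-N/\lambda\leq\varepsilon$. Their square roots lie in the same interval. As $u$ is a positive multiple of $f$, it follows that $\|f-u\|_2=\big|\|f\|_2-\|u\|_2\big|\leq\delta$. Theorem~\ref{beta} now gives
$$
W_1(\mu\circ f^{-1},\beta_N)\leq\|f-u\|_2+W_1(\mu\circ u^{-1},\beta_N)\leq\delta+3\delta=32e\pi^2\varepsilon ,
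$$
which completes the proof.\qed

\end{document}
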